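\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[Nearly tight Gabor frames with Hermite functions]{On the frame bounds of Hermite functions beyond the Janssen test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how dense a lattice must be for the Gabor system of the $n$-th Hermite function to be a nearly tight frame. The Janssen test is known to work from density $n^{2/3+\eta}$ on. We show that density $n^{1/2-\eta}$ suffices, for some $\eta>0$, under a condition on the shape of the lattice which is also necessary. At badly approximable densities the threshold drops to $n^{1/3}$ for square lattices, and to $n^{1/5+o(1)}$ for most lattices. The proofs combine the Janssen representation with van der Corput's method, the large sieve, and a fourth moment estimate over the space of lattices.
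\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
Let $h_n$ be the $n$-th Hermite function,
\[
h_n(t)=c_n(-1)^ne^{\pi t^2}\frac{d^n}{dt^n}e^{-2\pi t^2},\qquad \|h_n\|_{L^2(\R)}=1 .
\]
Gr\"ochenig and Lyubarskii \cite{GL} proved that the Gabor system $\G(h_n,\Lambda)$ is a frame whenever the density $\delta$ of the lattice $\Lambda\subset\R^2$ exceeds $n+1$. Our starting point is the following result from \cite{FSZ1}.

\begin{theorem*}[Faulhuber, Shafkulovska, Zlotnikov]
The system $\G(h_n,(n+1)^{-1/2}\Z^2)$ is a frame for $L^2(\R)$ if and only if $n\ge4$.
\end{theorem*}

For $n\geq 4$, its proof compares the frame operator $S$ with the identity. Put
\[
\E_n(\Lambda)=\|\delta^{-1}S-I\| .
\]
If $\E_n(\Lambda)<1$, then $\G(h_n,\Lambda)$ is a frame with bounds $\delta(1\pm\E_n(\Lambda))$. The optimal bounds satisfy $A\le\delta\le B$, so $B/A\to1$ along a sequence of such systems exactly when $\E_n\to0$. In this case we call the sequence \emph{asymptotically tight}.

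We ask how far the density can be lowered while keeping control of $\E_n$. Two quantities enter the answer. One is the length $\varrho$ of a shortest non-zero vector of the adjoint lattice $\Lambda^\circ=\delta\Lambda$. For $\Lambda=a\Z\times b\Z$ it equals $1/\max\{a,b\}$. The other is
\[
\beta_n(\delta)=\min_{1\le k\le n}k\operatorname{dist}(k\delta,\Z).
\]

\begin{theorem}[\textbf{Main result}]\label{thm:main}
There are absolute constants $c,C,\eta>0$ such that the following holds for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] Every lattice of density $\delta\ge n^{1/2-\eta}$ satisfies
\[
\frac{c}{n^{1/6}\varrho}-Cn^{-\eta}\le\E_n(\Lambda)\le\frac{C}{n^{1/6}\varrho}+Cn^{-\eta}.
\]
\item[(ii)] Every lattice with $n^{1/6}\le\varrho\le n^{1/2}$ and $\beta_n(\delta)>0$ satisfies
\[
\E_n(\Lambda)\le \frac{C}{\sqrt{\beta_n(\delta)}}\,\frac{n^{1/6}}{\varrho}.
\]
\item[(iii)] Let $0<\gamma\le1/10$, $n\ge n_0(\gamma)$ and $\delta\le n$. Suppose that
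\[
\delta\ge n^{1/3+\gamma},\qquad\text{or that}\qquad \delta\ge n^{1/5+\gamma}\ \text{ and }\ \beta_n(\delta)\ge n^{-\gamma}.
\]
Then $\E_n(\Lambda)\le n^{-\gamma/4}$ for all lattices of density $\delta$ outside a set of Haar probability $O_\gamma(n^{-\gamma/10})$.
\end{enumerate}
\end{theorem}

Part (i) gives a characterization. Lattices of density at least $n^{1/2-\eta}$ yield asymptotically tight frames \emph{if and only if} $n^{1/6}\varrho\to\infty$. For rectangular lattices the condition reads $\max\{a,b\}=o(n^{1/6})$. In particular, for large $n$, the density $n+1$ in \cite{FSZ1} can be replaced by any $\delta\ge n^{1/2-\eta}$, and the frame bounds are $\delta(1+O(n^{-\eta}))$.

Part (ii) goes further for the same square lattices. For instance, $\beta_n(\delta)\ge1/4$ for $\delta\in\Z+\sqrt2$, and hence
\[
\E_n(\delta^{-1/2}\Z^2)\le C\sqrt{n^{1/3}/\delta},\qquad \delta\in\Z+\sqrt2,\quad n^{1/3}\le\delta\le n .
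\]
The arithmetic condition in (iii) is typical: in any interval of length one, the densities with $\beta_n(\delta)<n^{-\gamma}$ have measure at most $2n^{-\gamma}(1+\log n)$.

The closest earlier work is \cite{FSZ2}. It shows that $\G(h_n,a\Z\times b\Z)$ is a frame if $ab\le n^{-2/3-\eta}$, for any $\eta>0$ and large $n$, and it also finds a frame region near the coordinate axes. Away from the axes that proof is again the Janssen test, that is, the triangle inequality applied to the Janssen representation. In Sec.~\ref{sec:limits} we show that the Janssen sum is large on average once $\delta$ is much smaller than $\sqrt n$. All parts of Theorem~\ref{thm:main} pass this barrier by using cancellation.

A second line of work concerns the frame property without bounds. The case of $h_1$ is treated in \cite{FP,LST}. Lemvig \cite{Lem} proved that $\G(h_n,a\Z\times b\Z)$ is a frame if $ab<1$ is irrational, or if $ab=p/q$ in lowest terms with $q-p>n$. As he points out, his method gives no estimate of the lower frame bound. Obstructions at small densities are found in \cite{LN,HLV}. We do not determine the optimal density for asymptotic tightness, and the exponents $1/2-\eta$, $1/3$ and $1/5$ are not claimed to be sharp.

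Sec.~\ref{sec:pre} collects the tools and outlines the strategy. The three parts of Theorem~\ref{thm:main} are proved in Sec.~\ref{sec:all}--\ref{sec:most}. The limits of the method are discussed in Sec.~\ref{sec:limits}.

\subsection{Notation}
For $z=(v,y)\in\R^2$ we use the symmetric time-frequency shift
\[
W(z)f(t)=e^{2\pi iy(t-v/2)}f(t-v).
\]
It satisfies $W(z)W(z')=e^{\pi i[z,z']}W(z+z')$, where $[z,z']=v'y-vy'$. We have $\G(h_n,\Lambda)=\{W(\lambda)h_n:\lambda\in\Lambda\}$ and $Sf=\sum_\lambda\langle f,W(\lambda)h_n\rangle W(\lambda)h_n$. We write $\Gamma=\Lambda^\circ$. This lattice has covolume $\delta$, so $\varrho^2\le2\delta/\sqrt3$.

Throughout, $n$ is large, $\delta\ge1$, and
\[
R=\sqrt{(4n+2)/\pi},\qquad \eps=n^{-1/2400},\qquad \eta=1/20000 .
\]
The last two values have not been optimized. Constants implied by $\lesssim$ are absolute unless a subscript says otherwise. A quantity is \emph{negligible} if it is $O_N(n^{-N})$ for every $N$.

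\section{Preliminaries}\label{sec:pre}

\subsection{Results from Gabor analysis}
Let $\mathcal L_n$ be the $n$-th Laguerre polynomial. By \cite[Ch.~1.9]{Fol},
\begin{equation}\label{eq:phi}
\phi(z):=\langle h_n,W(z)h_n\rangle=\int h_n(s+\tfrac v2)h_n(s-\tfrac v2)e^{-2\pi isy}\,ds=\mathcal L_n(\pi|z|^2)e^{-\pi|z|^2/2}.
\end{equation}
The Janssen representation \cite{Jan}, see also \cite[Sec.~2.1]{FSZ1}, reads
\begin{equation}\label{eq:D}
D:=\delta^{-1}S-I=\sum_{\mu\in\Gamma\setminus\{0\}}\phi(\mu)W(\mu).
\end{equation}
Rotations of the time-frequency plane are implemented by unitary operators which have $h_n$ as an eigenvector. We may therefore assume that
\[
\Gamma=\{(k\Delta,\,l\varrho+ky_0):k,l\in\Z\},\qquad \Delta=\delta/\varrho\gtrsim\sqrt\delta\gtrsim\varrho .
\]
The points with a fixed $k$ form the $k$-th \emph{row}. An operator $Q=\sum_\mu q(\mu)W(\mu)$ with $q\in\ell^1(\Gamma)$ is the sum of its rows $Q_k$. As in Walnut's representation \cite[Ch.~6]{Gro},
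\begin{equation}\label{eq:rows}
Q_kf(t)=G_k(t)f(t-k\Delta),\qquad |G_k(t)|=|p_k(\varrho t-k\delta/2)|,
\end{equation}
where $p_k(\theta)=\sum_lq(k\Delta,l\varrho+ky_0)e^{2\pi il\theta}$. Thus $\|Q_k\|=\|p_k\|_\infty$. The operator $Q_0$ is the mean of $W(0,y)QW(0,-y)$ over $0\le y\le1/\Delta$, so $\|Q_0\|\le\|Q\|$.

The next lemma is where the arithmetic of $\delta$ enters. We use the large sieve inequality \cite{Mon}: if a trigonometric polynomial $p$ has its frequencies among $N$ consecutive integers, and the points $\theta_j$ are $d$-separated modulo $1$, then $\sum_j|p(\theta_j)|^2\le(N+d^{-1})\int_0^1|p|^2$.

\begin{lemma}\label{lem:sieve}
Let $1\le\varrho\le R$, and let $q$ be supported in $|\mu|\le4R$. Then
\[
\|Q\|^2\lesssim\mathcal K\sum_\mu|q(\mu)|^2,\qquad \mathcal K=\min\Big\{\frac{R^2}{\varrho^2},\ \frac{R}{\beta_n(\delta)\varrho}\Big\}.
\]
\end{lemma}

\begin{proof}
The support has $O(R^2/\varrho^2)$ points, which gives the first bound. For the second, put $M=\lceil4R/\Delta\rceil$. Then $M\lesssim R/\varrho$, $M\le n$, and only rows with $|k|\le M$ occur. Fix $t$ and a block $I$ of $M$ consecutive integers. By the Cauchy--Schwarz inequality,
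\[
\sum_{j\in I}|Qf(t+j\Delta)|^2\le\Big(\sum_k\sum_{j\in I}|G_k(t+j\Delta)|^2\Big)\sum_{j\in I+[-M,M]}|f(t+j\Delta)|^2 .
\]
By \eqref{eq:rows}, the inner sum in the bracket samples $p_k$ on a translate of $\{j\delta:j\in I\}$. These points are $\beta_n(\delta)/M$-separated modulo $1$, and $p_k$ has $O(R/\varrho)$ consecutive frequencies. By the large sieve, the bracket is
\[
\lesssim \frac{R}{\beta_n(\delta)\varrho}\sum_\mu|q(\mu)|^2 .
\]
Now sum over a partition of $\Z$ into blocks and integrate over $0\le t\le\Delta$.
\end{proof}

\subsection{Laguerre and Hermite functions}
For $\phi(z)$ we use the variable $x=|z|/R$, and for $h_n(t)$ the variable $x=2|t|/R$. We have $|\phi|\le1$. The classical estimates of Askey and Wainger \cite{AW}, see also \cite[Sec.~1.5]{Tha}, give for $x\le2$
\begin{equation}\label{eq:AW}
|\phi(z)|\lesssim R^{-1}x^{-1/2}\big(R^{-4/3}+|1-x|\big)^{-1/4},\qquad
h_n(t)^2\lesssim R^{-1}\big(R^{-4/3}+|1-x|\big)^{-1/2}.
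\end{equation}
Moreover, $\|h_n\|_\infty^2\asymp n^{-1/6}$ by \cite[Sec.~8.91]{Sze}.

With $r=|z|$, the functions $u(r)=\sqrt r\,\phi(z)$ and $h_n$ satisfy
\begin{equation}\label{eq:ODE}
u''+\Big(\pi^2(R^2-r^2)+\frac1{4r^2}\Big)u=0,\qquad h_n''+\pi^2(R^2-4t^2)h_n=0 .
\end{equation}
For $x\ge1+\eps/2$ both coefficients are below $-c\eps R^2$, and both solutions tend to zero at infinity. By the maximum principle they decay there at an exponential rate $\gtrsim\sqrt\eps R$. In particular,
\begin{equation}\label{eq:tail}
|\phi(z)|\lesssim e^{-|z|},\qquad |h_n(t)|\lesssim e^{-|t|}\qquad\text{for }x\ge1+\eps .
\end{equation}
Hence the terms of \eqref{eq:D} with $x\ge1+\eps$ contribute at most $1+\varrho^{-1}$ times a negligible quantity. Integrating \eqref{eq:AW} and \eqref{eq:tail}, we also get
\begin{equation}\label{eq:L4}
\|\phi\|_4^4\lesssim R^{-2}\log R,\qquad \|h_n\|_4^4\lesssim R^{-1}\log R .
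\end{equation}

\begin{lemma}\label{lem:abs}
Let $B\subset\R$ be a union of $O(1)$ intervals of total length $\sigma$.
\begin{enumerate}
\item[(a)] Let $z_l=(v,y+lt)$ with $t>0$, and put $V=v/R$, $Y_l=(y+lt)/R$. Suppose that $V^2+Y^2\le4$ on $B$, and that all non-zero $z_l$ have $|z_l|\ge r$. Then
\[
\sum_{Y_l\in B,\ z_l\ne0}|\phi(z_l)|\lesssim\frac{\sqrt\sigma}{t}+(Rr)^{-1/2}+R^{-2/3}.
\]
\item[(b)] If $B\subset[-2,2]$, $a>0$ and $t\in\R$, then
\[
a\sum_{j:\,2(t-aj)/R\in B}h_n(t-aj)^2\lesssim\sqrt\sigma+an^{-1/6},\qquad \int_{2s/R\in B}h_n(s)^2\,ds\lesssim\sqrt\sigma .
\]
\item[(c)] If $1\le\varrho\le R$, then
\[
\sum_{\mu\in\Gamma\setminus\{0\}}\phi(\mu)^2\lesssim\Sigma:=\varrho^{-2}+R^{-1/3}\varrho^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $Y_*=\sqrt{\max\{1-V^2,0\}}$. For $x^2=V^2+Y^2$ we have $x\ge|Y|$ and $|1-x^2|\ge(|Y|-Y_*)^2$. So \eqref{eq:AW} gives
\[
|\phi(RV,RY)|\lesssim R^{-1}\big(|Y|^{-1/2}+|Y-Y_*|^{-1/2}+|Y+Y_*|^{-1/2}\big).
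\]
Cut $B$ at $0$ and $\pm Y_*$. In each resulting interval, bound the two extreme terms by $(Rr)^{-1/2}+R^{-2/3}$, using \eqref{eq:AW}. Compare the other terms with an integral. Since the spacing is $t/R$, they contribute $O(\sqrt\sigma/t)$.

(b) The same argument applies, with the majorant $R^{-1}\big|1-|Y|\big|^{-1/2}$.

(c) The annulus $i\varrho\le|\mu|<(i+1)\varrho$, $i\ge1$, contains $O(i)$ lattice points. The $O(1)$ annuli within distance $\varrho$ of the circle $|\mu|=R$ contribute $O((R/\varrho)R^{-4/3})$. On the other annuli in $|\mu|\le2R$ we use
\[
\phi(\mu)^2\lesssim(R|\mu|)^{-1}+R^{-3/2}\big|R-|\mu|\big|^{-1/2}.
\]
Both terms sum to $O(\varrho^{-2})$. The rest is negligible.
\end{proof}

To exploit oscillation we use a form of the Liouville--Green approximation. Let
\[
F(x)=\int_0^x\sqrt{1-s^2}\,ds .
\]

\begin{lemma}\label{lem:WKB}
For $\eps\le x\le1-\eps$ and $t>0$ we can write
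\[
\phi(z)=R^{-1}\operatorname{Re}\big(\mathcal A(x)e^{i\pi R^2F(x)}\big),\qquad h_n(t)=R^{-1/2}\operatorname{Re}\big(\mathcal B(x)e^{i\pi R^2F(x)/2}\big),
\]
where the suprema and the total variations of $\mathcal A$ and $\mathcal B$ are $O(\eps^{-2})$.
\end{lemma}

\begin{proof}
Put $k(r)=\pi\sqrt{R^2-r^2}$ and $A=(u-iu'/k)e^{-i\pi R^2F(r/R)}$. Then $u=\operatorname{Re}(Ae^{i\pi R^2F})$, and \eqref{eq:ODE} gives
\[
|A'|\le\Big(\frac{|k'|}{k}+\frac1{4r^2k}\Big)|A| .
\]
The integral of the bracket over $\eps\le x\le1-\eps$ is at most $\frac12\log(1/\eps)+O(1)$. By Sturm's comparison theorem, $u$ has a critical point with $1/4\le x\le1/2$. There $|A|=|u|\lesssim R^{-1/2}$ by \eqref{eq:AW}. Gronwall's inequality now bounds the supremum and the variation of $A$ by $O(R^{-1/2}\eps^{-1})$. Take $\mathcal A=R^{1/2}x^{-1/2}A$. For $h_n$ the argument is the same, with $k(t)=\pi\sqrt{R^2-4t^2}$ and without the term $1/(4r^2k)$.
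\end{proof}

\subsection{Auxiliary results and proof strategy}
We use van der Corput's fifth derivative test \cite[Thm.~5.13]{Tit}. If $f$ is real and $0<\lambda\le|f^{(5)}|\le H\lambda$ on an interval of length $N\ge1$, then the sum of $e^{2\pi if(l)}$ over the integers of this interval is
\[
\lesssim H^{1/8}N\lambda^{1/30}+N^{7/8}\lambda^{-1/30}.
\]

\begin{lemma}\label{lem:vdC}
Let $|V|\le2$ and $x(Y)=\sqrt{V^2+Y^2}$. There is a union $J=J(V)$ of $O(1)$ intervals, contained in $\{\eps\le x\le1-\eps\}$, with the following properties.
\begin{enumerate}
\item[(a)] The set $\{Y:x(Y)\le1+\eps\}\setminus J$ has measure $O(\sqrt\eps)$.
\item[(b)] If $n^{0.24}\lesssim L\lesssim n^{0.7}$, $Y_l=Y_0+l/L$, $\theta\in\R$, and $I\subset J$ is an interval, then
\[
\Big|\sum_{Y_l\in I}e^{i\pi R^2F(x(Y_l))}e^{2\pi il\theta}\Big|\lesssim\eps^7L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $F(x(Y))$ is $g(Y)=Y(1-x^2)^{1/2}x^{-1}$. Therefore
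\[
g^{(4)}(Y)=P(V,Y)\,x^{-9}(1-x^2)^{-7/2}
\]
with a real polynomial $P$. The analytic continuation of $g$ is $\pm i\big(Y-\frac1{2Y}+O(Y^{-3})\big)$ at infinity. Hence, for every $V$, the polynomial $P(V,\cdot)$ has degree $11$ and a leading coefficient of modulus $12$.

Let $J=\{\eps\le x\le1-\eps,\ |P|\ge\eps^{11}\}$. A point with $|P|<\eps^{11}$ lies within $\eps$ of a root of $P(V,\cdot)$. The sets $\{x<\eps\}$ and $\{|1-x|\le\eps\}$ have measure $O(\sqrt\eps)$. This proves (a).

On $J$ we have $\eps^{11}\le|g^{(4)}|\lesssim\eps^{-9}$. We apply the derivative test with $\lambda\asymp\eps^{11}nL^{-5}$ and $H\lesssim\eps^{-20}$. The sum in (b) is
\[
\lesssim\eps^{-3}L\big((n/L^5)^{1/30}+L^{1/24}n^{-1/30}\big)+1\lesssim\eps^{-3}n^{-1/240}L=\eps^7L .\qedhere
\]
\end{proof}

Let $\mathbb E$ denote the mean with respect to the Haar probability measure on lattices of covolume $\delta$. We need the unfolding identity behind Siegel's mean value theorem \cite{Sie}. Put
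\[
\Gamma_{t,\xi}=\{((j+k\xi)t,\ k\delta/t):j,k\in\Z\}.
\]
If $f\ge0$ is a rotation invariant function of a lattice and one of its primitive vectors, then
\begin{equation}\label{eq:unfold}
\mathbb E\sum_{\omega\in\Gamma\text{ primitive}}f(\Gamma,\omega)=\frac{2\pi}{\zeta(2)\delta}\int_0^\infty\!\!\int_0^1f\big(\Gamma_{t,\xi},(t,0)\big)\,d\xi\;t\,dt .
\end{equation}
In particular, the probability that $\varrho<\vartheta\sqrt\delta$ is $O(\vartheta^2)$.

\medskip
\textbf{Proof strategy.} About $n/\delta$ terms of \eqref{eq:D} matter, and a typical one has size $n^{-1/2}$. The triangle inequality therefore stops at $\delta\approx\sqrt n$. For (i) we find cancellation within each row, and we analyze the row through the origin separately. For (ii) we use that the operators $W(\mu)$ are far from commuting, as expressed by Lemma~\ref{lem:sieve}. For (iii) we apply that lemma to $D^2$ and prove square root cancellation, on average, in the coefficients of $D^2$.

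\section{Results}

\subsection{Arbitrary lattices}\label{sec:all}
We start with the row through the origin, which produces the condition on the shape.

\begin{proposition}\label{pro:zero}
With $a=1/\varrho$ we have
\[
c\,an^{-1/6}-C\eps^{1/4}\le\|D_0\|\le C\,an^{-1/6}+C\eps^{1/4}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:phi} and Poisson summation, $D_0$ is multiplication by $G-1$, where
\[
G(t)=a\sum_{j\in\Z}h_n(t-aj)^2 .
\]
If $a\le n^{-1/20}$, then Lemma~\ref{lem:abs}(a) and \eqref{eq:tail} give $\|D_0\|\lesssim n^{-1/20}$, and the lower bound is trivial. If $a\ge n^{1/5}$, then Lemma~\ref{lem:abs}(b) and \eqref{eq:tail} give
\[
a\|h_n\|_\infty^2-1\le\|D_0\|\lesssim1+an^{-1/6},
\]
which suffices because $an^{-1/6}\ge n^{1/30}$.

Now let $n^{-1/20}\le a\le n^{1/5}$. The points $Y_j=2(t-aj)/R$ have spacing $1/L$, where $L=R/(2a)$ lies in the range of Lemma~\ref{lem:vdC}. Let $J=J(0)$ and write $G=G'+G''$, where $G'$ contains the terms with $Y_j\in J$. On $J$, Lemma~\ref{lem:WKB} gives
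\[
a\,h_n^2=\frac1{4L}\Big(|\mathcal B|^2+\operatorname{Re}\big(\mathcal B^2e^{i\pi R^2F}\big)\Big),
\]
evaluated at $x=|Y_j|$. The first term gives a Riemann sum. For the second we use partial summation and Lemma~\ref{lem:vdC}(b). Thus, uniformly in $t$,
\[
G'(t)=\frac14\int_J|\mathcal B(|Y|)|^2\,dY+O\big(\eps^{-4}L^{-1}+\eps^3\big).
\]
The mean of $G'$ over a period equals $\int_{2s/R\in J}h_n(s)^2\,ds$. This is $1-O(\eps^{1/4})$ by Lemma~\ref{lem:vdC}(a), Lemma~\ref{lem:abs}(b) and \eqref{eq:tail}. Hence $G'=1+O(\eps^{1/4})$. The same estimates give
\[
0\le G''\lesssim\eps^{1/4}+an^{-1/6}.
\]
Finally, $h_n^2\lesssim R^{-1}\eps^{-1/2}$ on $J$, so $h_n^2$ does not attain its maximum there. It follows that $\max G''\ge a\|h_n\|_\infty^2\gtrsim an^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Note that $\eps^{1/4}=n^{-1/9600}\le n^{-2\eta}$. The lower bound follows from $\|D\|\ge\|D_0\|$ and Proposition~\ref{pro:zero}.

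For the upper bound it remains to estimate the other rows. By \eqref{eq:tail} we may discard the terms with $x\ge1+\eps$. This leaves at most $4R/\Delta$ rows with $k\ne0$. For each of them,
\begin{equation}\label{eq:rowbound}
\|D_k\|\lesssim\frac{\vartheta}{\varrho}+(R|k|\Delta)^{-1/2}+R^{-2/3}
\end{equation}
holds with $\vartheta=1$, by Lemma~\ref{lem:abs}(a).

If $\delta\le n^{0.52}$ and $\varrho\ge n^{-1/5}$, then \eqref{eq:rowbound} even holds with $\vartheta=\eps^{1/4}$. Indeed, $L=R/\varrho$ then satisfies $n^{0.24}\lesssim L\lesssim n^{0.7}$. Split the sum $p_k(\theta)$ according to whether $Y_l=(l\varrho+ky_0)/R$ belongs to $J(k\Delta/R)$. By Lemma~\ref{lem:WKB}, partial summation and Lemma~\ref{lem:vdC}(b), the terms in $J$ contribute
\[
\lesssim R^{-1}\eps^{-2}\eps^7L=\eps^5/\varrho .
\]
The other terms are covered by Lemma~\ref{lem:abs}(a) with $\sigma\lesssim\sqrt\eps$.

Summing \eqref{eq:rowbound} over the rows, and using $\Delta\varrho=\delta$ and $\Delta\gtrsim\sqrt\delta$, we obtain
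\[
\sum_{k\ne0}\|D_k\|\lesssim\frac{\vartheta\sqrt n}{\delta}+\frac{n^{1/6}}{\sqrt\delta}.
\]
The last term is at most $n^{-\eta}$. So is the first one if $\vartheta=\eps^{1/4}$ or if $\delta>n^{0.52}$. In the remaining case $\varrho<n^{-1/5}$, the first term is at most $n^\eta\le n^{-1/6}/\varrho$. Together with Proposition~\ref{pro:zero}, this proves the upper bound.
\end{proof}

\subsection{Badly approximable densities}\label{sec:dio}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We have $1\le\varrho\le R$, and the terms of \eqref{eq:D} with $|\mu|>4R$ are negligible. Lemma~\ref{lem:sieve} and Lemma~\ref{lem:abs}(c) give
\[
\E_n(\Lambda)^2\lesssim\frac{R\,\Sigma}{\beta_n(\delta)\varrho}=\frac1{\beta_n(\delta)}\Big(\Big(\frac{R^{1/3}}\varrho\Big)^3+\Big(\frac{R^{1/3}}\varrho\Big)^2\Big).
\]
Since $R^{1/3}\asymp n^{1/6}\le\varrho$, the claim follows.
\end{proof}

\subsection{Most lattices}\label{sec:most}
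The operator $D$ is self-adjoint, so $\E_n(\Lambda)^2=\|D^2\|$. We have
\[
D^2=\sum_{\nu\in\Gamma}b(\nu)W(\nu),\qquad b(\nu)=\sum_{\mu\in\Gamma\setminus\{0,\nu\}}\phi(\mu)\phi(\nu-\mu)e^{\pi i[\mu,\nu]}.
\]
For $\nu\ne0$ write $b=b'+b''$, where $b'(\nu)$ contains the terms with $\mu\in\R\nu$.

\begin{lemma}\label{lem:collinear}
If $1\le\varrho\le R$, then $|b(0)|^2+\sum_{\nu\ne0}|b'(\nu)|^2\lesssim\Sigma^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:abs}(c) gives $b(0)\lesssim\Sigma$. For a primitive vector $\omega$ put $q_j=\phi(j\omega)$ for $j\ne0$, and $q_0=0$. Then $b'(m\omega)=(q*q)(m)$. By Lemma~\ref{lem:abs}(a) and rotation invariance,
\[
\|q\|_1^2\lesssim\varrho^{-2}+R^{-4/3}\lesssim\Sigma .
\]
Young's inequality gives $\sum_{m\ne0}|b'(m\omega)|^2\lesssim\Sigma\sum_{j\ne0}\phi(j\omega)^2$. Sum over the lines $\R\omega$ and use Lemma~\ref{lem:abs}(c) once more.
\end{proof}

For $b''$ we average over the shears that fix $\nu$. This device is familiar from second moment estimates in the geometry of numbers; compare \cite{Sch}.

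\begin{proposition}\label{pro:fourth}
For $1\le\delta\le n$ and every $\kappa>0$,
\[
\mathbb E\Big[\mathbf 1_{\{\varrho\ge1\}}\sum_{0<|\nu|\le4R}|b''(\nu)|^2\Big]\lesssim_\kappa n^\kappa\delta^{-2}.
\]
\end{proposition}

\begin{proof}
Write $\nu=m\omega$ with $\omega$ primitive and $m\ge1$. By \eqref{eq:unfold}, it suffices to bound
\begin{equation}\label{eq:goal}
\frac1\delta\int_1^{4R}\sum_{m\le4R/t}\int_0^1|b''(mt,0)|^2\,d\xi\;t\,dt,
\end{equation}
where $b''$ is formed with the lattice $\Gamma_{t,\xi}$.

\emph{Step 1: Fourier expansion in $\xi$.} Put $v_k=k\delta/t$ and $\Phi_k(y)=\phi(y,v_k)\phi(y-mt,v_k)$. By Poisson summation,
\begin{equation}\label{eq:modes}
b''(mt,0)=\sum_{k\ne0}e^{\pi imk\delta}\sum_{j\in\Z}\Phi_k((j+k\xi)t)=\frac1t\sum_{k\ne0}\sum_{l\in\Z}e^{\pi imk\delta}\,\widehat\Phi_k(l/t)\,e^{2\pi ilk\xi}.
\end{equation}
By \eqref{eq:phi} and radial symmetry, $\phi(\cdot,v)$ is the Fourier transform of
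\[
H_v(s)=h_n(s+\tfrac v2)h_n(s-\tfrac v2).
\]
We have $\|H_v\|_1\le1$, and $|H_v(s)|\lesssim e^{-|s|}$ for $|s|\ge R$ by \eqref{eq:tail}. As $\widehat\Phi_k$ is a convolution of two modulated copies of $H_{v_k}$, we get $|\widehat\Phi_k(s)|\lesssim e^{-|s|/2}$ for $|s|\ge2R$. Rows with $|v_k|>2R$ are negligible by \eqref{eq:tail}. Up to a negligible error, we may therefore restrict \eqref{eq:modes} to
\[
0<|k|\le2Rt/\delta,\qquad |l|\le2Rt .
\]
Negligible errors are omitted below.

\emph{Step 2: the terms with $l\ne0$.} The frequencies $lk$ are non-zero integers of size $O(R^4)$. By the divisor bound, each of them arises from $O_\kappa(n^{\kappa/2})$ pairs $(l,k)$. Hence the mean square in $\xi$ of these terms is
\[
\lesssim_\kappa n^{\kappa/2}\sum_k\frac1{t^2}\sum_l|\widehat\Phi_k(l/t)|^2
= n^{\kappa/2}\sum_k\int_0^1\Big|\sum_j\Phi_k((j+\xi)t)\Big|^2d\xi .
\]
Only $O(R/t)$ values of $j$ matter. By the Cauchy--Schwarz inequality, the last integral is
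\[
\lesssim\frac R{t^2}\int\Phi_k^2\le\frac R{t^2}\,w(v_k),\qquad w(v):=\int\phi(y,v)^4\,dy .
\]
There are at most $4R/t$ values of $m$. Substituting $v=k\delta/t$ and using \eqref{eq:L4}, we bound the contribution to \eqref{eq:goal} by a constant times
\[
n^{\kappa/2}\frac{R^2}{\delta}\sum_{1\le k\le8R^2}\int_0^\infty w\Big(\frac{k\delta}t\Big)\frac{dt}{t^2}
\le n^{\kappa/2}\frac{R^2}{\delta^2}\|\phi\|_4^4\sum_{1\le k\le8R^2}\frac1k\lesssim\frac{n^{\kappa/2}\log^2R}{\delta^2}.
\]

\emph{Step 3: the terms with $l=0$.} By Plancherel's theorem, $\widehat\Phi_k(0)=\Psi(mt,v_k)$, where
\[
\Psi(y,v)=\int H_v(s)^2e^{2\pi isy}\,ds .
\]
The points $v_k$ have spacing $\delta/t\ge1/(4R)$. The elementary Sobolev inequality on intervals of length $1/(4R)$ gives
\[
\sum_k|\Psi(y,v_k)|^2\lesssim R\,N(y),\qquad N(y):=\int\big(|\Psi(y,v)|^2+R^{-2}|\partial_v\Psi(y,v)|^2\big)\,dv .
\]
There are $O(Rt/\delta)$ values of $k$. By the Cauchy--Schwarz inequality, the squared modulus of the part of \eqref{eq:modes} with $l=0$ is $\lesssim R^2N(mt)/(t\delta)$. Its contribution to \eqref{eq:goal} is therefore
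\begin{equation}\label{eq:zeromode}
\lesssim\frac{R^2}{\delta^2}\sum_{m\le4R}\frac1m\int_\R N(y)\,dy .
\end{equation}
Plancherel's theorem in $y$, followed by the change of variables $s\pm v/2$, shows that
\[
\int N\lesssim\|h_n\|_4^8+R^{-2}\|h_n\|_4^4\int h_n^2h_n'^2 .
\]
Integration by parts and \eqref{eq:ODE} give
\[
\int h_n^2h_n'^2=-\frac13\int h_n^3h_n''\le\frac{\pi^2R^2}{3}\|h_n\|_4^4 .
\]
By \eqref{eq:L4}, $\int N\lesssim R^{-2}\log^2R$. So \eqref{eq:zeromode} is $O(\delta^{-2}\log^3R)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $\kappa=\gamma/10$. By \eqref{eq:unfold}, Proposition~\ref{pro:fourth} and Markov's inequality, all lattices outside a set of probability $O_\gamma(n^{-\kappa})$ satisfy
\[
\varrho\ge n^{-\kappa/2}\sqrt\delta\ge1,\qquad \sum_{0<|\nu|\le4R}|b''(\nu)|^2\le n^{2\kappa}\delta^{-2}.
\]
Fix such a lattice. We have $\varrho\le R$ because $\delta\le n$, and $\sum_{|\nu|>4R}|b(\nu)|$ is negligible by \eqref{eq:tail}. Apply Lemma~\ref{lem:sieve} to the remaining part of $D^2$. With Lemma~\ref{lem:collinear}, we obtain
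\[
\E_n(\Lambda)^4\lesssim\mathcal K\big(\Sigma^2+n^{2\kappa}\delta^{-2}\big)\lesssim n^{3\kappa}\min\Big\{\frac n\delta,\ \frac1{\beta_n(\delta)}\sqrt{\frac n\delta}\Big\}\Big(\frac1{\delta^2}+\frac1{n^{1/3}\delta}\Big).
\]
If $\delta\ge n^{1/3+\gamma}$, the first entry of the minimum gives the bound $O(n^{3\kappa-2\gamma})$. If $\delta\ge n^{1/5+\gamma}$ and $\beta_n(\delta)\ge n^{-\gamma}$, the second entry gives
\[
O\big(n^{3\kappa}(n^{-3\gamma/2}+n^{-2/15-\gamma/2})\big).
\]
In both cases $\E_n(\Lambda)^4\lesssim n^{-6\gamma/5}$. Hence $\E_n(\Lambda)\le n^{-\gamma/4}$ for $n\ge n_0(\gamma)$.
\end{proof}

\subsection{Failure of the Janssen test and limits of the method}\label{sec:limits}
The Janssen test asks for $\sum_{\mu\ne0}|\phi(\mu)|<1$. By Siegel's mean value theorem \cite{Sie}, the mean of this sum over the lattices of density $\delta$ is $\|\phi\|_1/\delta$. We have $\|\phi\|_2=1$, while \eqref{eq:AW} and \eqref{eq:tail} give $\|\phi\|_3^3\lesssim R^{-1}$. Since $\|\phi\|_2^4\le\|\phi\|_1\|\phi\|_3^3$, it follows that
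\[
\mathbb E\sum_{\mu\ne0}|\phi(\mu)|\gtrsim\frac{\sqrt n}{\delta}.
\]
At the densities near $n^{1/5}$ in Theorem~\ref{thm:main}(iii), this mean is almost $n^{3/10}$, although most of the frames are nearly tight.

In the other direction, the row of $D^2$ through the origin is multiplication by a function with mean value $b(0)$. Hence
\[
\E_n(\Lambda)^2\ge\sum_{\mu\ne0}\phi(\mu)^2,
\]
and the mean of the right-hand side over all lattices of density $\delta$ is exactly $1/\delta$. This suggests that, for lattices of bounded eccentricity, density $n^\gamma$ should already give asymptotic tightness for every $\gamma>0$. We have not proved this. Our arguments use only the second and fourth moments of $D$, and the loss of the factor $\mathcal K$ in Lemma~\ref{lem:sieve} is what stops them at the exponents $1/3$ and $1/5$.

\end{document}
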